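\documentclass{amsart}
\usepackage{amssymb}

\title{A linear bound in the Segal conjecture for smash powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\hH}{\hat H}
\newcommand{\longto}{\longrightarrow}
\renewcommand{\:}{\colon}

\begin{document}

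\begin{abstract}
For a nontrivial finite $p$-group $G$ and a connective spectrum $B$, the
Segal conjecture for $B^{\wedge G}$ rests on the $p$-adic vanishing of the
limit of Carlsson's tower $F(S^{m\rho},B^{\wedge G})^G$. We prove that the
map from stage $m'$ to stage $m$ is zero on mod~$p$ homotopy in degree $k$
once $m'\ge C(m+|k|+1)$, where $C$ depends only on $G$. The linear order
is optimal. For elementary abelian $G$ we deduce a vanishing line, and a
linear bound on the length of differentials, in the homotopy fixed point
spectral sequence. No known case of the Segal conjecture is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $G$ be a finite $p$-group, and let $B$ be a
spectrum. The smash power $B^{\wedge G}=N_e^GB$ is a genuine $G$-spectrum,
and the Segal conjecture for it asserts that
$$
\gamma\:(B^{\wedge G})^G\longto(B^{\wedge G})^{hG}
$$
is a $p$-adic equivalence. Write $\rho=\rho_G$ for the reduced regular
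complex representation. Carlsson's induction on the order of the group
\cite{Car84}, \cite[Prop.~2.2]{BR23} reduces the assertion to the vanishing
mod~$p$, for nontrivial $G$, of the homotopy limit of the tower
$$
\dots\longto F(S^{2\rho},B^{\wedge G})^G\longto F(S^{\rho},B^{\wedge G})^G
\longto(B^{\wedge G})^G\,.
$$
We show that this tower dies at a linear rate, uniformly in $B$.

\begin{theorem}\label{thm:main}
For each nontrivial finite $p$-group $G$ there is a constant $C$ with the
following property. For every connective spectrum $B$ and all integers $k$,
$m\ge0$ and $m'\ge C(m+|k|+1)$, the homomorphism
$$
\pi_k\bigl(F(S^{m'\rho},B^{\wedge G})^G/p\bigr)\longto
\pi_k\bigl(F(S^{m\rho},B^{\wedge G})^G/p\bigr)
$$
is zero. The same holds with $B^{\wedge G}$ replaced by the norm $N_K^GY$
of any connective $K$-spectrum $Y$, for any proper subgroup $K\subset G$.
\end{theorem}

The proof is completed in Section~\ref{sec:elemabel}. No bound that is
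sublinear in $k$ can hold, for any $G$. Indeed, if $B=S^{2j}$ then
$B^{\wedge G}=S^{2j}\wedge S^{j\rho}$. The identity map is a class of
degree $2j$ at stage $j$, and geometric fixed points detect it mod~$p$ at
stage~$0$.

The qualitative statement has the following history. For $B=S$ it is
Carlsson's theorem \cite{Car84}, which builds on calculations of Lin,
Gunawardena and Adams--Gunawardena--Miller \cite{AGM85}. For $G=C_p$ it is
due to Lun{\o}e-Nielsen--Rognes \cite{LNR12} when $B$ is bounded below with
mod~$p$ homology of finite type, and to Nikolaus--Scholze \cite{NS18} for
all bounded below $B$. Bergsaker and Rognes \cite{BR23} treated all
$p$-groups under the finite type hypothesis. Nikolaus \cite{Nik26b}
recently removed that hypothesis by a reduction to their theorem for
$B=H\bF_p$. He also reports proofs by Subramanian and by Yang, and
unpublished work of Yuan on a relative form. These theorems concern the
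limit of the tower and give no rate.

Replacing $B$ by $\Sigma^2B$ only shifts the tower, so
Theorem~\ref{thm:main} implies that $\gamma$ is a $p$-adic equivalence for
all bounded below $B$. Our proof does not use any of the results just
listed. In particular it gives an independent proof for $B=H\bF_p$, as
hoped for in \cite[\S1]{Nik26b}. Its main inputs are B\"okstedt
periodicity, Quillen's theorem on nilpotent cohomology classes, and the
nilpotence theorem.

For elementary abelian groups we also obtain a linear rate for $\gamma$
itself. Let $EG^{(m)}$ denote the $m$-skeleton of $EG$.

\begin{theorem}\label{thm:hfpss}
For each elementary abelian $p$-group $G$ there is a constant $C$ such that
the following hold for every connective spectrum $B$.

(a) The homomorphism
$$
\gamma_m\:\pi_k((B^{\wedge G})^G/p)\longto
\pi_k\bigl(F(EG^{(m)}_+,B^{\wedge G})^G/p\bigr)
$$
is injective for $m\ge C(|k|+1)$. For all $m\ge0$, its image contains every
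class that extends over $EG^{(m')}$ for some $m'\ge C(m+|k|+1)$.

(b) In the homotopy fixed point spectral sequence with
$E_2^{s,t}=H^s(G;\pi_t(B^{\wedge G}/p))$ we have $E_\infty^{s,t}=0$ for
$s>C(|t-s|+1)$, and $d_r$ vanishes on $E_r^{s,t}$ for $r>C(s+|t-s|+1)$.
\end{theorem}

We do not know whether Theorem~\ref{thm:hfpss} holds for all $p$-groups,
and we have not tried to optimize the constants.

The argument has two parts. For $G=C_p$ we use a weight filtration on
spectra for which the Tate diagonal becomes a filtered equivalence after
adjoining two variables. We then descend from a wreath product to an
elementary abelian group. Both parts rest on Lemma~\ref{lem:james}, which
says that adjoining a polynomial variable can be undone in two steps, at
the cost of halving the range of weights.

Several ideas come from earlier work. Descent via B\"okstedt periodicity was
applied to the Segal conjecture by Hahn--Wilson \cite{HW21}, and then by
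Angelini-Knoll--Zou and by Nikolaus, see \cite{Nik26a}. The complex in
Lemma~\ref{lem:algebra} is a truncation, with coefficients, of the one in
\cite{Nik26a}. The weights on the dual Steenrod algebra are Mahowald's, and
Lemma~\ref{lem:james}(b) is modeled on the James--Hopf sequences used in
\cite{DHS88}. Section~\ref{sec:descent} is a topological counterpart of the
comparison with unipotent invariants in \cite{AGM85}, \cite{PW85} and
\cite{BR23}.

\section{Linearly null towers and isotropy separation}

We work with $\infty$-categories, and localize at $p$ whenever convenient.
All $G$-spectra are genuine, unless they are called Borel. A $G$-spectrum
is connective if all of its geometric fixed point spectra are. We use the
standard properties of the norm $N_K^G$ from \cite{HHR16} and
\cite[\S9]{BH21}. It is symmetric monoidal, preserves sifted colimits and
connectivity, extends coinduction of spaces, and satisfies the double coset
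formula. It commutes with inflation, and with geometric fixed points for
normal subgroups of $G$ contained in $K$.

For a representation $\alpha$ let $a_\alpha\:S^0\to S^\alpha$ be the
inclusion. We say that $a_\alpha$ \emph{kills} $X$ if $a_\alpha\wedge X$ is
null-homotopic. If $a_\alpha$ kills $X'$ and $a_\beta$ kills $X''$, then
$a_\alpha a_\beta$ kills every extension of $X'$ and $X''$.

\begin{definition}
A tower $(A_m)_{m\ge0}$ of graded abelian groups is \emph{linearly null} if
there is a constant $C$ such that $A_{m'}\to A_m$ is zero in degree $k$
whenever $m'\ge C(m+|k|+1)$. When the tower depends on a variable
connective spectrum, equivariant or not, we require $C$ to be independent
of that spectrum. A map of towers is a \emph{linear isomorphism} if its
kernel and cokernel are linearly null.
\end{definition}

Linearly null towers are closed under subobjects, quotients, extensions and
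fixed shifts of degree. We can therefore do homological algebra modulo
them.

By Quillen's theorem \cite{Qui71}, an integral cohomology class of positive
degree of a finite $p$-group is nilpotent if it restricts to zero on every
elementary abelian subgroup. (The mod~$p$ statement implies this, since the
order of the group annihilates the class.) The next reduction is a
quantitative form of Carlsson's use of that theorem.

\begin{proposition}\label{prop:frattini}
Let $G$ be a nontrivial finite $p$-group with Frattini subgroup $N$, and
let $V=G/N$. For connective $G$-spectra $X$, the map
$$
\pi_*^G(S^{-m\rho_G}\wedge X)\longto\pi_*^V(S^{-m\rho_V}\wedge\Phi^NX)
$$
is a linear isomorphism.
\end{proposition}

\begin{proof}
By isotropy separation, the fiber of the map of fixed point spectra has a
natural finite filtration with quotients
$$
(S^{-m\alpha}\wedge\Phi^KX)_{h\Gamma}\,,\qquad
\Gamma=N_G(K)/K\,,\qquad \alpha=\rho_G^K\,,
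$$
where $K$ runs over the conjugacy classes of subgroups not containing $N$.
Each elementary abelian subgroup of $\Gamma$ has a proper subgroup of $G$
as its preimage, and so fixes a nonzero vector of $\alpha$. Hence the Euler
class satisfies $e(\alpha)^c=0$ for some $c$. Then $a_\alpha^c$ kills all
$H\bZ$-modules in Borel $\Gamma$-spectra, so $a_\alpha^{c(n+1)}$ kills
$\tau_{\le n}\Phi^KX$. In degree $k$, the $m$-th stage is unchanged by this
truncation if $n=|k|+m\dim_{\mathbb R}\alpha$. Thus each quotient gives a
linearly null tower.
\end{proof}

\section{Filtered James constructions}\label{sec:james}

In this section we work in $p$-local Borel $\Gamma$-spectra, for a possibly
trivial finite group $\Gamma$, and $\pi_*$ refers to homotopy fixed points.
A \emph{filtered object} $M$ is a sequence $\dots\to W^1M\to W^0M$. We put
$W^nM=W^0M$ for $n<0$, call $n$ the weight, and write $\pi_*M=\pi_*W^0M$.
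Filtered objects are symmetric monoidal under Day convolution.

Let $M(c)$ be given by $W^nM(c)=W^{n-c}M$, and let $\tau^c\:M\to M(c)$ be
the evident map. Let $M_{<n}$ be $W^0M/W^nM$, filtered by the $W^iM/W^nM$
for $i\le n$ and by zero for $i\ge n$. This truncation is exact and lax
symmetric monoidal, and $M(c)_{<n}=M_{<n-c}(c)$.

Fix a filtered commutative algebra $T$, and let $\otimes$ denote the tensor
product over $T$. Fix $c\ge1$ and $\xi\in\pi_dT_{<c}$. We represent $\xi$
by a map $\partial\xi\:S^{d-1}\to W^cT$ and a null-homotopy $h$ of its
image in $W^0T$. Define $Q(\xi)$ by the cofiber sequence of $T$-modules
$$
\Sigma^{d-1}T(c)\overset{\partial\xi}\longto T\longto Q(\xi)\,.
$$
Comparing $h$ with the tautological null-homotopy in $W^cQ(\xi)$ gives a
\emph{canonical class} $x\in\pi_dQ(\xi)$, which reduces to $\xi$ in
$Q(\xi)_{<c}=T_{<c}$. The homotopy $h$ also extends $\tau^c$ to a map
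\begin{equation}\label{eq:retraction}
r\:Q(\xi)\longto T(c)\qquad\text{with}\qquad r(x)=0\,.
\end{equation}

Now let $d$ be even, and let $J=J(\xi)$ be the free associative $T$-algebra
on the pointed module $T\to Q(\xi)$. It has an increasing James filtration
$J_0=T\to J_1=Q(\xi)\to J_2\to\cdots$, obtained by forming the free algebra
among increasingly filtered modules. The associated graded is the tensor
algebra $T[e]$ on a class of degree $d$ and weight $c$. The sequence
$l\mapsto T(cl)$ is also an increasingly filtered algebra, so $r$ induces
maps
\begin{equation}\label{eq:Jretraction}
J_l\longto T(cl)\qquad\text{extending}\qquad\tau^{cl}\:T\longto T(cl)\,.
\end{equation}

Let $x_0,\dots,x_s\in\pi_dJ^{\otimes s+1}$ be the copies of $x$. They
commute with one another. The tautological null-homotopies of $\partial\xi$
in the factors $0$ and $i$ differ by a class
$y_i\in\pi_dW^cJ^{\otimes s+1}$ of James filtration one, which lifts
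$x_i-x_0$. For $s=1$ we write $y=y_1$.

\begin{lemma}\label{lem:james}
(a) As a left module over its zeroth factor, $J^{\otimes s+1}$ is free on
the monomials $y^I=y_1^{i_1}\cdots y_s^{i_s}$, of weight $c|I|$.

(b) Let $q$ be a power of $p$. Let $\partial_q\:J\to\Sigma^{dq}J(cq)$ be
the coefficient of $y^q$ in the right unit $J\to J\otimes J$, and let $F_q$
be its fiber. Then $J_{q-1}\to J$ lifts to $F_q$, and
$$
(J_{q-1}\otimes M)_{<2cq}\longto(F_q\otimes M)_{<2cq}
$$
is an equivalence for every $T$-module $M$.
\end{lemma}

\begin{proof}
Pass to the associated graded of the total James filtration. With a
suitable sign for $e$, the class $y_i$ becomes $e_i-e_0$ in
$T[e_0,\dots,e_s]$. The $e_i$ commute in homotopy, since they have even
degree and lie in different factors. This proves (a), compatibly with the
James filtrations.

It follows that $\partial_q$ is a filtered map taking $J_l$ to
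$\Sigma^{dq}J_{l-q}(cq)$, where $J_l=0$ for $l<0$. So it factors over
$J/J_{q-1}$. Since $e_1^l=(e_0+y)^l$, it is multiplication by $\binom lq$
on the $l$-th quotient. This is a $p$-local unit for $q\le l<2q$. Hence the
cofiber of $J_{q-1}\to F_q$ is built from suspensions of $T(cl)$ with
$l\ge2q$, and $M(cl)_{<2cq}=0$ for those $l$.
\end{proof}

For a $T$-module $M$, consider the cochain complex associated to the
cosimplicial graded group
$$
E^s(n)=\pi_*(J^{\otimes s+1}\otimes M)_{<n}\,.
$$

\begin{proposition}\label{prop:twolines}
Let $q$ be a power of $p$ and let $n\ge2cq$. Suppose that
$H^1E(n)\to H^1E(2cq)$ is zero in degree $k+1$. Then the kernel of
$\pi_kM_{<n}\to E^0(n)$ maps to zero in $\pi_kM_{<cq}$.
\end{proposition}

\begin{proof}
Let $\bar J=J/T$. A class $z$ in the kernel is the boundary of some
$w\in\pi_{k+1}(\bar J\otimes M)_{<n}$. The image of $w$ in
$\pi_{k+1}(J\otimes\bar J\otimes M)_{<n}$ is a $1$-cocycle in the
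normalized complex. After truncation at $2cq$ it is a coboundary. There we
can change $w$ by a class from $J\otimes M$, so that its image vanishes and
its boundary is still $z$.

The map $\bar J\to\Sigma^{dq}J(cq)$ induced by $\partial_q$ factors through
$J\otimes\bar J$, so $\partial_qw=0$. The image of $z$ in
$\pi_k(F_q\otimes M)_{<2cq}$ is the boundary of $\partial_qw$, hence is
zero. By Lemma~\ref{lem:james}(b) and \eqref{eq:Jretraction}, the class $z$
vanishes in $\pi_kM(c(q-1))_{<2cq}=\pi_kM_{<c(q+1)}$.
\end{proof}

\section{The weight filtration and the Tate diagonal}

Let $H=H\bF_p$ and $\cA=\pi_*(H\wedge H)$. We write $\tau_i$ for $i\ge0$
and $\xi_i$ for $i\ge1$ for the Milnor generators, of degrees $2p^i-1$ and
$2p^i-2$. If $p=2$, the $\tau_i$ denote the polynomial generators and
$\xi_{i+1}=\tau_i^2$. Give $\tau_i$ and $\xi_i$ weight $2p^i$, and filter
$\cA$ by the spans of the monomials of weight at least $n$. The associated
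graded Hopf algebra $\bA$ is isomorphic to $\cA$ as an algebra. Its
generators are primitive, by Milnor's coproduct formulas.

For $s,r\ge0$ let $H^{s,r}$ be the tensor of the commutative ring spectrum
$H$ with the join of the finite sets $[s]$ and $[r]$. For a connective
spectrum $X$, define a filtered spectrum $WX$ by
$$
W^nX=\lim_{([s],[r])\in\Delta\times\Delta}\tau_{\ge n}(X\wedge H^{s,r})\,,
$$
and write $X_{<n}=(WX)_{<n}$. The functor $W$ is lax symmetric monoidal. Put
$$
R=WS=\Tot R^\bullet\,,\qquad\text{where}\qquad
W^nR^s=\lim_{[r]\in\Delta}\tau_{\ge n}H^{s,r}\,.
$$

\begin{lemma}\label{lem:weight}
(a) The filtration $WX$ is complete, $W^0X=X^\wedge_p$, and $\pi_*X_{<n}$
is concentrated in degrees $0\le*<n$.

(b) There is a natural equivalence of $\gr R$-modules
$\gr WX\simeq H_*(X)\otimes_{\bF_p}\gr R$, with $H_j(X)$ in degree and
weight $j$.

(c) The map $\pi_*W^nR^s\to\pi_*H^{\wedge s+1}=\cA^{\otimes s}$ is
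injective, with image spanned by the monomials of weight at least $n$.

(d) The ring spectrum $R_{<2p}$ is discrete, and $R_{<2}=H$.

(e) The map $W^{n+4}X/p\to W^nX/p$ factors, naturally in $X$, through an
$n/4$-connective spectrum.
\end{lemma}

\begin{proof}
For fixed $s$, the cosimplicial ring $H^{s,\bullet}$ is the Amitsur complex
of the multiplication $H^{\wedge s+1}\to H$, whose fiber is $1$-connective.
Hence $\lim_rX\wedge H^{s,r}=X\wedge H^{\wedge s+1}$, and
$W^0X=X^\wedge_p$. Completeness and the upper bound in (a) are inherited
from the Whitehead filtrations.

The join is connected, so its points all induce homotopic maps
$H\to H^{s,r}$. Thus the isomorphism
$\pi_*(X\wedge H^{s,r})\cong H_*(X)\otimes\pi_*H^{s,r}$ is natural in all
three variables. Taking derived limits in each weight proves (b).

By B\"okstedt periodicity, $\pi_*THH(\bF_p)=\bF_p[\mu]$ with $|\mu|=2$, see
\cite[Thm.~1.1]{KN22}. Therefore $\pi_*H^{s,\bullet}$ is the cobar
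construction on $\bF_p[\mu]^{\otimes s}$ with primitive generators, and
$$
\pi_*\gr R^s\cong\Cotor_{\bF_p[\mu]}(\bF_p,\bF_p)^{\otimes s}\,.
$$
For odd $p$, this $\Cotor$ is exterior on the $[\mu^{p^i}]$, of degree
$2p^i-1$, and polynomial on classes of degree $2p^i-2$ for $i\ge1$, in both
cases of weight $2p^i$. For $p=2$ it is polynomial on the $[\mu^{2^i}]$. So
it has the same dimension as $\cA$ in each degree, and the spectral
sequence of $R^s$ collapses. This gives (c) for some set of algebra
generators with the stated degrees and weights. A monomial of positive
degree, in those generators or in Milnor's, has even weight larger than its
degree. In degrees $2p^i-1$ and $2p^i-2$ its weight is thus at least
$2p^i$. So the two sets of generators define the same filtration.

By (c), $\pi_*\gr R^\bullet$ is the cobar construction on $\bA$. Its
normalization has finite length in each weight. Its cohomology
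$\Cotor_{\bA}(\bF_p,\bF_p)$ is a tensor product of polynomial and exterior
algebras. For $p=2$ the generators are the $[\tau_i^{2^j}]$. For odd $p$
they are the $[\tau_i]$, the $[\xi_i^{p^j}]$, and classes of degree
$2p^{j+1}(p^i-1)-2$ and weight $2p^{i+j+1}$ for $i\ge1$. The polynomial
generator $[\tau_0]$ has degree $0$ and weight $2$. Every other generator
has weight at least $2p$, and at most four times its degree. This proves
(d) and, by (b), the lower bound in (a).

Lift $p$ to $\tilde p\in\pi_0W^2R$, and let $R/\tilde p$ be the cofiber of
$\tilde p\:R(2)\to R$. Its underlying spectrum is $S/p$, so
$\pi_*\gr(R/\tilde p\otimes_RR^\bullet)$ is the cobar complex of the
comodule $\bF_p\{1,\tau_0\}$. The cohomology of this complex is
$\Cotor_{\bA}(\bF_p,\bF_p)/[\tau_0]$. Thus $\gr^n(R/\tilde p)$ is
$n/4$-connective. By (b) and completeness, so is
$W^n(R/\tilde p\otimes_RWX)$. The fiber of $R/p\to R/\tilde p$ is the
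cofiber of $\tau^2\:R\to R(2)$, on which $\tau^4$ is null. Hence
$\tau^4\:R/p\to R(4)/p$ factors through $R/\tilde p$. Tensoring with $WX$
proves (e).
\end{proof}

Apply the Tate construction in each weight to form
$$
T=R^{tC_p}\,,\qquad T^s=(R^s)^{tC_p}\,,\qquad T_B=(W(B^{\wedge p}))^{tC_p}\,,
$$
where $C_p$ acts trivially on $R$ and $R^s$. The Tate diagonal
\cite[\S III.1]{NS18} gives maps
$$
\varphi\:W^nB\longto((W^nB)^{\wedge p})^{tC_p}\longto W^{pn}T_B\,.
$$
These form a lax symmetric monoidal transformation that multiplies weights
by $p$, see \cite[App.~A]{AMMN22}. In the same way we get Frobenius ring
maps $\varphi\:R^s\to T^s$, compatible with $\varphi\:R\to T$.

Write $\hH=\pi_*H^{tC_p}=\bF_p[t^{\pm1}]\{1,\theta\}$, with $|t|=-2$ and
$|\theta|=-1$. By Lemma~\ref{lem:weight}(c), the maps
$\pi_*W^nT^s\to\pi_*T^s$ are injective, and $\pi_*\gr T^\bullet$ is the
cobar construction on the Hopf algebra $\hH\otimes\bA$ over $\hH$. Let
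$\Lambda\subset\bA$ be the Hopf subalgebra generated by $\tau_0$ and
$\xi_1$. The next calculation is a form of Steinberger's
\cite[Ch.~III]{BMMS86}, done by the method of Bisson--Joyal \cite{BJ97}.

\begin{lemma}\label{lem:frobenius}
The inclusion of $\Lambda$ and the map $\varphi\:\bA\to\hH\otimes\bA$
induce an isomorphism
$\hH\otimes\Lambda\otimes\bA\to\hH\otimes\bA$ of Hopf algebras over $\hH$.
\end{lemma}

\begin{proof}
Let $L$ be a large finite skeleton of $BC_p$, with the usual cohomology
classes $e$ and $z=\beta e$. The Frobenius of $F(L_+,H)$ is the total
Steenrod operation \cite[\S IV.1]{NS18}, so
$$
\varphi(z)=z-t^{1-p}z^p\qquad\text{and}\qquad
\varphi(e)=e+\kappa\theta t^{-1}z
$$
for some $\kappa\in\bF_p$. The right unit $\eta\:H\to H\wedge H$ commutes
with $\varphi$. It satisfies $\eta(z)=\sum\xi_iz^{p^i}$ and
$\eta(e)=e+\sum\tau_iz^{p^i}$, with $\xi_0=1$, and the same formulas hold
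for $t$ and $\theta$. Comparing coefficients of $z^{p^{i+1}}$ gives
\begin{align*}
\varphi(\xi_{i+1})-t^{(1-p)p^i}\varphi(\xi_i)
 &=\xi_{i+1}-\eta(t)^{1-p}\xi_i^p\,,\\
\varphi(\tau_{i+1})-t^{(1-p)p^i}\varphi(\tau_i)
 &=\tau_{i+1}+\kappa\,\eta(\theta t^{-1})\xi_{i+1}\,.
\end{align*}
The first term in each line has weight at least $2p^{i+2}$. So in
$\hH\otimes\bA$ we have
\begin{align*}
\varphi(\xi_i)&=-t^{(p-1)p^i}(\xi_{i+1}-t^{1-p}\xi_i^p)&&(i\ge1),\\
\varphi(\tau_i)&=-t^{(p-1)p^i}(\tau_{i+1}+\kappa\theta t^{-1}\xi_{i+1})
 &&(i\ge0).
\end{align*}
Together with $\tau_0$ and $\xi_1$, these classes arise from the standard
generators by an invertible triangular substitution. For $p=2$ only the
$\tau_i$ are needed. The coproduct is preserved because $\varphi$ is a map
of cosimplicial rings.
\end{proof}

By Lemma~\ref{lem:weight}(d) we have classes $\theta t^{-1}\in\pi_1T_{<2}$
and $t^{-1}\in\pi_2T_{<2p}$, the second being the inverse of the integral
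Euler class. In the notation of Section~\ref{sec:james}, put
$$
Q=Q(\theta t^{-1})\qquad\text{and}\qquad J=J(t^{-1})\,,
$$
with canonical classes $\vartheta\in\pi_1Q$ and $x\in\pi_2J$. The class $x$
is invertible in each $J_{<n}$, because it is invertible in $\gr^0J$.

\begin{proposition}\label{prop:filtered}
For connective $B$ and $n\ge1$, the maps $x^j\vartheta^\epsilon\varphi$
define an equivalence
$$
\bigvee_{j\in\bZ,\ \epsilon\in\{0,1\}}\Sigma^{2j+\epsilon}B_{<\lceil n/p\rceil}
\overset{\simeq}\longto(J\otimes Q\otimes T_B)_{<n}\,.
$$
\end{proposition}

\begin{proof}
This is a map of finitely filtered spectra, if the weights in the source
are multiplied by $p$. The classes $x^j\vartheta^\epsilon$ reduce to a
basis of $\hH$. So it suffices to show that
\begin{equation}\label{eq:graded}
\hH\otimes\pi_*\gr WB\longto\pi_*\gr(J\otimes Q\otimes T_B)
\end{equation}
is an isomorphism.

First let $B=S$. In each weight, $\Tot\gr R^\bullet$ is a finite limit and
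only finitely many cells of $J\otimes Q$ contribute. Hence
$\gr(J\otimes Q)=\Tot\gr(J\otimes Q\otimes T^\bullet)$. The homotopy groups
of this cosimplicial object form the cobar complex of the
$\hH\otimes\bA$-comodule
$$
\pi_*\gr(J\otimes Q\otimes T^0)=\hH[\bar x]\{1,\bar\vartheta\}\,.
$$
Here $T^0=H^{tC_p}$ is concentrated in weight $0$, and $\bar x$ and
$\bar\vartheta$ are the unique lifts of $x-t^{-1}$ and
$\vartheta-\theta t^{-1}$ to weights $2p$ and $2$. The module
$J\otimes Q\otimes T^s$ is free over $T^s$, so its filtration is injective
on homotopy and we can compute the coaction in $W^0$. The two cofaces agree
on $x$ and on $\vartheta$, while
$$
\eta(t^{-1})\equiv t^{-1}-t^{p-2}\xi_1\qquad\text{and}\qquad
\eta(\theta t^{-1})\equiv\theta t^{-1}+\tau_0
$$
modulo higher weight. So the comodule is isomorphic to $\hH\otimes\Lambda$.
By Lemma~\ref{lem:frobenius} and the K\"unneth theorem, $\varphi$ induces
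an isomorphism
$$
\hH\otimes\Cotor_{\bA}(\bF_p,\bF_p)\cong
\Cotor_{\hH\otimes\bA}(\hH,\hH\otimes\Lambda)\,.
$$
Thus \eqref{eq:graded} is an isomorphism for $B=S$.

In general, let $b$ run through a homogeneous basis of $H_*(B)$. By
Lemma~\ref{lem:weight}(b), $\gr WB$ is free over $\gr R$ on the classes
$b$. Likewise $\gr T_B$ is free over $\gr T$ on the classes
$b^{\otimes p}$, because the other basis elements of $H_*(B)^{\otimes p}$
span a free $\bF_p[C_p]$-module. To compute $\varphi(b)$ modulo the
positive weight part of $\gr T$, project to the term $s=r=0$ and represent
$b$ by a map $S^j\to\tau_{\ge j}(B\wedge H)$. The diagonal
$S^j\to(S^j)^{\wedge p}$ becomes an equivalence under
$(H\wedge-)^{tC_p}$, so by naturality the result is a unit times
$b^{\otimes p}$. Hence the classes $\varphi(b)$ also form a basis. By
multiplicativity, \eqref{eq:graded} is a direct sum of shifted copies of
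the map for $B=S$.
\end{proof}

\section{The case of prime order}

For a graded abelian group $\Pi$ and $l\ge0$, let
$$
C^s(\Pi,l)=\Pi[x_0^{\pm1},\dots,x_s^{\pm1}]/(x_1-x_0,\dots,x_s-x_0)^l\,,
\qquad|x_i|=2\,.
$$
This is a cochain complex, whose cofaces act on the indices of the
variables.

\begin{lemma}\label{lem:algebra}
Let $\Pi$ be annihilated by $p^2$ and concentrated in degrees
$0\le*\le n+1$, and let $l\ge p^2(n+|k|+1)$. In degree $k$ we have
$H^0C(\Pi,l)=\Pi$, and the map $H^1C(\Pi,l)\to H^1C(\Pi,n)$ is zero.
\end{lemma}

\begin{proof}
The complex splits according to the total exponent $j$ of the variables. In
degree $k$ only $|j|\le n+|k|+1$ occur. Put $u=x_1/x_0$ and $v=x_2/x_1$.
The coboundary of $\beta x_0^j$ is $\beta x_0^j(u^j-1)$, and $x_0^jf(u)$ is
a cocycle if and only if
\begin{equation}\label{eq:cocycle}
f(uv)\equiv f(u)+u^jf(v)\mod(u-1,v-1)^l\,.
\end{equation}

Suppose that $j\ne0$, and let $i$ be the largest power of $p$ dividing $j$.
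The coefficient $\binom ji$ of $(u-1)^i$ in $u^j-1$ is prime to $p$, and
$i<l$. So there are no nonzero $0$-cocycles. Interchanging $u$ and $v$ in
\eqref{eq:cocycle} gives $(v^j-1)f(u)\equiv(u^j-1)f(v)$. Taking the
coefficient of $(v-1)^i$ shows that $x_0^jf(u)$ is a coboundary modulo
$(u-1)^{l-i}$, and $l-i\ge n$.

Suppose that $j=0$. Then \eqref{eq:cocycle} gives
$f(u^{p^2})\equiv p^2f(u)=0$ modulo $w^l$, where $w=u-1$. The polynomial
$g=u^{p^2}-1$ is monic in $w$ and congruent to $w^{p^2}$ modulo $p$. So
$g^n$ divides $w^{p^2(n+1)}$, hence also $w^l$, modulo $p^2$. Writing
$f=\sum f_iw^i$, we get $\sum f_ig^i=0$ in $\Pi[w]/(g^n)$. Since $g$ is
monic, $f_i=0$ for $i<n$.
\end{proof}

\begin{proposition}\label{prop:tate}
For connective $B$ and $X=B^{\wedge p}$, the Tate diagonal induces a linear
isomorphism from the constant tower $\pi_*(B/p)$ to the tower
$\pi_*(X_{<n}/p)^{tC_p}$.
\end{proposition}

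\begin{proof}
Let $M=Q\otimes T_B/p$, with the complexes $E(n)$ of
Section~\ref{sec:james}, and put
$$
\Pi(n)=\pi_*(B_{<\lceil n/p\rceil}/p)\{1,\vartheta\}\,.
$$
This group satisfies the hypotheses of Lemma~\ref{lem:algebra}, and is zero
for $n\le0$. It maps to $\pi_*M_{<n}$, and $E^0(n)=\Pi(n)[x^{\pm1}]$ by
Proposition~\ref{prop:filtered}. Multiplication by the commuting units
$x_i$ defines a map of towers of complexes
$$
C(\Pi(n),n)\longto E(n)\,.
$$
By Lemma~\ref{lem:james}(a), in each cochain degree this is the direct sum,
over the monomials $x_0^jy^I$ with $|I|<n$, of the maps
$\Pi(n)\to\Pi(n-2p|I|)$. The transition from $(2p+1)n$ to $n$ is therefore
zero on its kernel and on its cokernel. So it is a linear isomorphism.

The transition from $l$ to $n$ in the source factors through
$C(\Pi(n),l)$. By Lemma~\ref{lem:algebra}, the map $\Pi(n)\to H^0E(n)$ is a
linear isomorphism and $H^1E(n)$ is linearly null. Applying
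Proposition~\ref{prop:twolines} with $q$ the least power of $p$ above the
target index, we see that $\pi_*M_{<n}\to H^0E(n)$ has linearly null
kernel. Hence $\Pi(n)\to\pi_*M_{<n}$ is injective with linearly null
cokernel.

By \eqref{eq:retraction}, the composite $T_B/p\to M\to T_B(2)/p$ is
$\tau^2$, and the second map annihilates the multiples of $\vartheta$. It
follows that
$$
\pi_*(B_{<\lceil n/p\rceil}/p)\longto\pi_*(T_B/p)_{<n}=\pi_*(X_{<n}/p)^{tC_p}
$$
is also injective with linearly null cokernel. Finally,
$\pi_*(B/p)\to\pi_*(B_{<\lceil n/p\rceil}/p)$ is a linear isomorphism by
Lemma~\ref{lem:weight}(e).
\end{proof}

Let $\lambda$ be a faithful complex character of $C_p$.

\begin{theorem}\label{thm:cyclic}
For connective $B$, the tower
$\pi_*^{C_p}(S^{-m\lambda}\wedge B^{\wedge C_p}/p)$ is linearly null.
\end{theorem}

\begin{proof}
Let $X=B^{\wedge C_p}$ and
$\Theta_m(Z)=\Sigma(S^{-m\lambda}\wedge Z/p)_{hC_p}$. Isotropy separation
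gives cofiber sequences
$$
(S^{-m\lambda}\wedge X/p)^{C_p}\longto B/p\longto\Theta_m(X)\,.
$$
The second map is the Tate diagonal followed by the boundary map
$(X/p)^{tC_p}\to\Theta_m(X)$, see \cite[Rem.~III.1.5]{NS18}. We must show
that it induces a linear isomorphism. We use two estimates.
\begin{enumerate}
\item If $2m\ge n+|k|+2$, then
$\pi_k(X_{<n}/p)^{tC_p}\to\pi_k\Theta_m(X_{<n})$ is bijective. Indeed, the
fiber $(S^{-m\lambda}\wedge X_{<n}/p)^{hC_p}$ has no homotopy above degree
$n-2m$.
\item If $n\ge4(2m+|k|+2)$, then $\pi_k\Theta_m(X)\to\pi_k\Theta_m(X_{<n})$
is injective. This follows from Lemma~\ref{lem:weight}(e).
\end{enumerate}
By Proposition~\ref{prop:tate} and (1), $\pi_k(B/p)$ injects into
$\pi_k\Theta_m(X)$ once $m$ exceeds a linear function of $|k|$.

For the cokernel, fix $m$ and $k$ and choose $n$ as in (2). By
Proposition~\ref{prop:tate}, choose $n'$ so that the image of
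$\pi_k(X_{<n'}/p)^{tC_p}$ in $\pi_k(X_{<n}/p)^{tC_p}$ comes from
$\pi_k(B/p)$. Choose $m'\ge m$ so that (1) holds for $m'$ and $n'$. All
three numbers can be bounded by linear functions of $m+|k|$. The image of
any class of $\pi_k\Theta_{m'}(X)$ in $\pi_k\Theta_m(X_{<n})$ then comes
from $\pi_k(B/p)$. By (2), so does its image in $\pi_k\Theta_m(X)$.
\end{proof}

\section{Descent from the wreath product}\label{sec:descent}

In this section all spectra are $p$-local. Let $U$ be elementary abelian of
rank $r\ge1$, and let
$$
V=U\times C_p\subset P=U^p\rtimes C_p\,,
$$
where $U$ is embedded diagonally and is central in $P$. We view $\lambda$
as a character of $P$, and put $t=c_1(\lambda)$. Let $\cF$ be the family of
subgroups on which $\lambda$ is injective. Since $H^1(C_p;U^p)=0$, its
nontrivial members are the conjugates of $C_p$. Their normalizers are their
centralizers, namely the conjugates of $V$. So each elementary abelian
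subgroup of $P$ lies in $U^p$ or in a conjugate of $V$.

\begin{lemma}\label{lem:transfer}
There is a class $\xi\in H^{2(p-1)r}(BV;\bZ)$ such that $\tr_V^P\xi$
divides a power of $t$ in $H^*(BP;\bZ)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ be the first Chern classes of a basis of characters of
$V/C_p$, and put $\xi=\prod s_i^{p-1}$. Distinct conjugates of $V$ meet in
$U$, so in the double coset formula they contribute $p\xi=0$. The Weyl
group $N_P(V)/V\cong\Hom(C_p,U)$ acts by the substitutions
$s_i\mapsto s_i+u_it$. Hence $\tr_V^P\xi$ restricts on $V$ to
$$
\prod_{i=1}^r\sum_{u\in\bF_p}(s_i+ut)^{p-1}=(-t^{p-1})^r\,.
$$
Thus $t\cdot(\tr_V^P\xi-(-t^{p-1})^r)$ vanishes on all elementary abelian
subgroups, and is nilpotent by Quillen's theorem.
\end{proof}

Fix subgroups $V\subset K'\subset K\subset P$ with $[K:K']=p$. Let $\mu$ be
a character of $K$ with kernel $K'$, and let
$$
\nu=\mu\oplus\mu\lambda\oplus\dots\oplus\mu\lambda^{p-1}\,.
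$$
For $g\in P$, both $\lambda$ and $\mu$ factor over $(K\cap gVg^{-1})/U$,
and $\lambda$ is faithful there. Hence
\begin{equation}\label{eq:fixed}
K\cap gVg^{-1}\text{ fixes a nonzero vector of }\nu\,.
\end{equation}
The point of the next result is that the exponent $e$ does not depend
on~$n$.

\begin{proposition}\label{prop:relation}
There are constants $b$ and $e$ such that, for all $n\ge1$, the map
$$
a_\lambda^{bn}a_\nu^e\:S\longto S^{bn\lambda+e\nu}\wedge\tau_{\le n}S
$$
of Borel $K$-spectra is null-homotopic.
\end{proposition}

\begin{proof}
We apply Section~\ref{sec:james} in Borel $V$-spectra, now with $T$ the
Whitehead filtration $\tau_{\ge*}S$ with trivial action. Take $c=1$,
$d=-2(p-1)r$, and the class $\xi\in\pi_dT_{<1}$ of
Lemma~\ref{lem:transfer}. Let $J=J(\xi)$, and let $q$ be the power of $p$
with $n\le q<pn$. Lemma~\ref{lem:james}(b) and \eqref{eq:Jretraction} give
filtered maps
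$$
T\longto(F_q)_{<2q}\longto T_{<q+1}(q-1)\,.
$$
Let $N$ denote the tensor product over $T$ indexed by $P/V$, which takes
filtered $T$-modules with $V$-action to those with $P$-action. Put
$h=[P:V]$. Applying $N$, and then the multiplication of the commutative
$T$-algebra $T_{<q+1}$, gives
$$
T\longto N((F_q)_{<2q})\longto T_{<q+1}(h(q-1))\,.
$$
The target vanishes from weight $l=(h+1)q$ on. So the unit
$S\to\tau_{\le q}S$ factors $P$-equivariantly through the underlying
spectrum of $M=N((F_q)_{<2q})_{<l}$. Since $(F_q)_{<2q}$ is an extension of
two $J$-modules, $M$ is built by extensions from $h+1$ modules over the
algebra $E=(NJ)_{<l}$.

Place the class $x$ in the factor of $NJ$ indexed by the trivial coset, and
let $\omega=\tr_V^Px\in\pi_dE$. It reduces to $\tr_V^P\xi$ in
$\gr^0E=H\bZ_{(p)}$. By Lemma~\ref{lem:transfer}, some power
$a_\lambda^{b_0}$, independent of $n$, kills the cofiber of $\tr_V^P\xi$ on
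every $H\bZ_{(p)}$-module. So $a_\lambda^{b_0l}$ kills the cofiber of right
multiplication by $\omega$ on $W^0E$. It follows that $a_\lambda^{b_0l}$ is
a multiple of $\omega$ in the $RO(P)$-graded homotopy of $W^0E$.

Now restrict to $K$. By \eqref{eq:fixed}, $a_\nu$ kills $P/V_+$, so
$a_\nu\omega=0$. Hence $a_\lambda^{b_0l}a_\nu$ kills all $W^0E$-modules,
and its $(h+1)$-st power kills $W^0M$. Since $l\le(h+1)pn$, the result
follows.
\end{proof}

Write $\bE=E\cF_+$, viewed as a $K$-spectrum, and let $\bE_n$ be the
cofiber of the composite $EK_+\wedge\tau_{>n}S\to EK_+\to\bE$. Let
$f=e+1$, let $D=\Sigma^{-2}\bC P^{f+1}$ with trivial action, and let
$i\:S\to D$ be the inclusion of the bottom cell.

\begin{lemma}\label{lem:thom}
There is a constant $b'$ such that for each $n\ge1$ there is a $K$-map
$$
u_n\:S^{-b'n\lambda}\wedge\bE\longto S^{2-\mu}\wedge D\wedge\bE_n
$$
whose restriction to $K'$ is the smash product of $a_\lambda^{b'n}$, of
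$i$, and of the projection $\bE\to\bE_n$.
\end{lemma}

\begin{proof}
The cofiber of $EK_+\to\bE$ is a wedge of spectra induced from the
normalizers in $K$ of nontrivial members of $\cF$. By \eqref{eq:fixed} it
is killed by $a_\nu$. So $a_\nu\:\bE\to S^\nu\wedge\bE$ lifts to
$S^\nu\wedge EK_+$. The map $EK_+\to\bE_n$ factors through
$EK_+\wedge\tau_{\le n}S$. By Proposition~\ref{prop:relation}, the
projection $\bE\to\bE_n$ is therefore annihilated by
$a_\lambda^{bn}a_\nu^f$. Its product with $a_\lambda^{bn}$ thus lifts to a
map
$$
S^{-bn\lambda}\wedge\bE\longto S(f\nu)_+\wedge\bE_n\,.
$$

The group $K$ acts on $\nu$ through the surjection
$(\lambda,\mu)\:K\to C_p\times C_p$. The cofiber of
\begin{equation}\label{eq:join}
\bigvee_{j=0}^{p-1}S(f\mu\lambda^j)_+\longto S(f\nu)_+
\end{equation}
is a finite free $C_p\times C_p$-complex, so it is killed by some
$a_\lambda^{l_0}$. Hence $a_\lambda^{l_0}$ on $S(f\nu)_+$ lifts to the
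wedge. Over $K'$, the summands with $j\ne0$ are also killed by a power of
$a_\lambda$. After increasing $l_0$, the component
$S^{-l_0\lambda}\wedge S(f\nu)_+\to S(f\mu)_+$ therefore commutes over $K'$
with the collapse maps, up to the factor $a_\lambda^{l_0}$.

Finally, passage to circle orbits gives a $K$-map
$$
S(f\mu)_+\wedge S^\mu\longto S((f+1)\mu)_+\wedge_{S^1}S^\mu=\bC P^{f+1}\,.
$$
Over $K'$ it is the collapse map followed by the inclusion of the bottom
cell, because $S^{2f-1}\to S^{2f+1}$ is null-homotopic. Compose the three
maps, and multiply by a power of $a_\lambda$ to reach $b'=b+l_0$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X$ range over a class of connective $K$-spectra with
$\bE\wedge X\simeq X$. If the tower $\pi_*^K(S^{-m\lambda}\wedge X/p)$ is
linearly null, then so is $\pi_*^{K'}(S^{-m\lambda}\wedge X/p)$.
\end{proposition}

\begin{proof}
For a finite $K$-spectrum $Z$ put
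$A_m(Z)=\pi_*^K(S^{-m\lambda}\wedge Z\wedge X/p)$. By induction over cells,
$A(Z)$ is linearly null for each finite $Z$ with trivial action. Let
$\Omega=K/K'_+$. We must show that $A(\Omega)$ is linearly null.

Replacing $X$ by $\bE_n\wedge X$ does not change $A_m(Z)$ in degree $k$,
once $n-|k|-2m$ exceeds a constant depending on $Z$. So $u_n$ induces maps
$$
u\:A_{m+b'n}(Z)\longto A_m(S^{2-\mu}\wedge D\wedge Z)
$$
in degree $k$, with $n$ linear in $m+|k|$. They are natural as $Z$ ranges
over any fixed finite list. If $Z$ is induced from $K'$, then
$S^{2-\mu}\wedge Z\simeq Z$, and $u$ is the transition map followed by
$i_*$. We use the cofiber sequences
$$
\Omega\overset{1-g}\longto\Omega\longto S(\mu)_+\qquad\text{and}\qquad
S^{\mu-1}\longto S(\mu)_+\longto S^0\,,
$$
where $g$ is a generator of $K/K'$. The equivalence
$S^{2-\mu}\wedge\Omega\simeq\Omega$ commutes with $g$ up to homotopy, since
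rotations have degree one.

Let $Z$ be finite with trivial action, and fix $m$ and $k$. Choose $m_1$ so
that the transition from $m_1$ to $m$ in $A(\Sigma D\wedge Z)$ is zero in
degree $k$. Choose $m_2$ so that $u$ is defined from stage $m_2$ to stage
$m_1$. Choose $m_3$ so that the transition from $m_3$ to $m_2$ in $A(Z)$ is
zero in degree $k$. These can be bounded by linear functions of $m+|k|$.

Let $z\in A_{m_3}(\Omega\wedge Z)$ have degree $k$. Its image in
$A_{m_2}(S(\mu)_+\wedge Z)$ lifts to $A_{m_2}(S^{\mu-1}\wedge Z)$. The map
$u$ takes this lift to $A_{m_1}(\Sigma D\wedge Z)$, and it then dies at
stage $m$. By naturality, $u(z)$ maps to zero in
$A_m(S^{2-\mu}\wedge D\wedge S(\mu)_+\wedge Z)$. Hence the image of
$i_*(z)$ in $A_m(\Omega\wedge D\wedge Z)$ is divisible by $1-g$.

We have $(1-g)^{2p}\in p^2\bZ[K/K']$, and $p^2$ annihilates mod~$p$
homotopy. Applying the previous step $2p$ times shows that
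$$
A(\Omega\wedge Z)\longto A(\Omega\wedge D^{\wedge2p}\wedge Z)
$$
has linearly null image. Let $\phi\:I\to S$ be the fiber of
$i^{\wedge2p}$. Taking $Z=I^{\wedge j}$ for $0\le j<s$, we see that
$\phi^{\wedge s}\:A(\Omega\wedge I^{\wedge s})\to A(\Omega)$ has linearly
null cokernel, for each fixed $s$. Now $I$ is finite, and $MU\wedge\phi$ is
null because $MU\wedge i$ is split injective. The nilpotence theorem
\cite[Thm.~1]{DHS88} says that such a map has a null smash power
$\phi^{\wedge s}$. So $A(\Omega)$ is linearly null.
\end{proof}

\section{The elementary abelian case}\label{sec:elemabel}

Let $V=U\times C_p$ be elementary abelian, where $U$ may be trivial. The
power maps $S^\lambda\to S^{\lambda^j}$ for $0<j<p$ are $p$-local
equivalences under $S^0$. So we may identify $S^{\rho_{C_p}}$ with
$S^{(p-1)\lambda}$.

\begin{theorem}\label{thm:relative}
There is a constant $C$ such that, for all $b\ge0$ and every
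$(-2b)$-connective $U$-spectrum $Y$, the map
$$
\pi_k^V(S^{-m'\lambda}\wedge N_U^VY/p)\longto
\pi_k^V(S^{-m\lambda}\wedge N_U^VY/p)
$$
is zero whenever $m\ge0$ and $m'\ge C(m+|k|+b+1)$.
\end{theorem}

\begin{proof}
Since $N_U^V(\Sigma^{2b}Y)=\Sigma^{2b}S^{b\rho_{C_p}}\wedge N_U^VY$, we may
assume that $b=0$. For trivial $U$ this is Theorem~\ref{thm:cyclic}.

Suppose next that $U$ is nontrivial and $Y\simeq EU_+\wedge Y$ is free.
Inflate $Y$ along the first projection $U^p\to U$, and let $X$ be its norm
from $U^p$ to $P$. By the double coset formula, $X$ restricts to $N_U^VY$.
The counit from the inflation of $Y^U$ to $Y$ induces a natural map of
$C_p$-spectra
$$
(Y^U)^{\wedge C_p}\longto X^{U^p}\,.
$$
We claim that this is an equivalence, and that $E\cF_+\wedge X\simeq X$.
Both claims are preserved by sifted colimits in $Y$, so we may take
$Y=U_+\wedge A_+$ for a finite set $A$. Then $X=P/C_{p+}\wedge A^p_+$,
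which has isotropy in $\cF$. The map in question is the smash product of
$A^p_+$ with the unit map $S\to F(P/C_{p+},S)^{U^p}$. This is an
equivalence, because $C_p\to P\to C_p$ is the identity.

The spectrum $Y^U\simeq Y_{hU}$ is connective. So
$\pi_*^P(S^{-m\lambda}\wedge X/p)$ is linearly null by
Theorem~\ref{thm:cyclic}. Applying Proposition~\ref{prop:descent} along a
chain of subgroups of index $p$, from $P$ down to $V$, proves the theorem
for free $Y$.

For general $Y$, separate the isotropy groups $L\subset V$ according to the
subgroup $K=L\cap U$. The coinduction of $E(U/K)$ to $V/K$ is the universal
space for the subgroups meeting $U/K$ trivially. We therefore get a natural
finite filtration of $(S^{-m\lambda}\wedge N_U^VY)^V$ with quotients
$$
\bigl(S^{-m\lambda}\wedge N_{U/K}^{V/K}(E(U/K)_+\wedge\Phi^KY)\bigr)^{V/K}\,,
$$
one for each $K\subset U$. The free case applies to each of them.
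\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $N_K^GY$. By transitivity of norms we may assume that
$K$ has index $p$, so that it contains the Frattini subgroup $N$. Since
$\Phi^NN_K^GY\simeq N_{K/N}^{G/N}\Phi^NY$, Proposition~\ref{prop:frattini}
reduces us to $G=V$ and $K=U$. Here
$\rho_V=\rho_{C_p}\oplus\Ind_U^V\rho_U$. Hence the transition from $m'$ to
$m$ factors through the map induced by
$$
S^{-m'(p-1)\lambda}\wedge N_U^V(S^{-m\rho_U}\wedge Y)\longto
S^{-m(p-1)\lambda}\wedge N_U^V(S^{-m\rho_U}\wedge Y)\,.
$$
Now apply Theorem~\ref{thm:relative} with $b=m(|U|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hfpss}]
Let $X=B^{\wedge G}$, and let $\lambda_1,\dots,\lambda_r$ be a basis of
characters of $G$. Put
$E_{i,m}=S(m\lambda_1)\times\dots\times S(m\lambda_i)$. The union over $m$
of the $E_{r,m}$ is a model for $EG$, in which $E_{r,m}$ lies between the
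$(2m-1)$-skeleton and the $2mr$-skeleton. So (a) says that
$\pi_*^G(X/p)\to\pi_*^GF(E_{r,m+},X/p)$ is a linear isomorphism. It
suffices to show, for $0\le i<r$ and $\lambda=\lambda_{i+1}$, that the
tower
$$
\pi_*^G\bigl(S^{-m\lambda}\wedge F(E_{i,m+},X/p)\bigr)
$$
is linearly null. Its transition from $m'$ to $m$ factors through
multiplication by $a_\lambda^{m'-m}$ with $E_{i,m}$ held fixed.

Let $U=\ker\lambda$ and
$\nu_j=\bigoplus_{l=0}^{p-1}\lambda_j\lambda^l=\Ind_U^G(\lambda_j|_U)$ for
$j\le i$. As in \eqref{eq:join}, the inclusion
$\bigvee_lS(m\lambda_j\lambda^l)_+\to S(m\nu_j)_+$ has a free
$C_p\times C_p$-complex of dimension less than $2pm$ as its cofiber. That
cofiber is killed by $a_\lambda^{2pm}$. Hence $a_\lambda^{2pmi}$ on
$E_{i,m+}$ factors through $E'_+$, where $E'=\prod_{j\le i}S(m\nu_j)$. At a
cost linear in $m$, we may therefore replace $E_{i,m}$ by $E'$.

The spectrum $F(E'_+,X)$ is built by extensions from the $2^i$ spectra
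$$
\Sigma^{|I|}N_U^G\Bigl(\bigwedge_{j\in I}S^{-m\lambda_j}\wedge B^{\wedge U}\Bigr)\,,
\qquad I\subset\{1,\dots,i\}\,.
$$
Theorem~\ref{thm:relative} applies to each of them with $b=mi$. This proves
(a), and we may take $C$ to be an integer.

For (b), put $k=t-s$. A class in $E_r^{s,t}$ is represented by a class on
$EG^{(s)}$ that vanishes on $EG^{(s-1)}$ and extends over $EG^{(s+r-1)}$.
If $r>C(s+|k|+1)$, then by (a) it comes from $\pi_k(X^G/p)$, so it supports
no further differential. If moreover $s>C(|k|+1)$, then $\gamma_{s-1}$ is
injective and the class is zero.
\end{proof}

\end{document}
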